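\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Cour}[1]{[\![#1]\!]}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\an}{\mathfrak{a}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\id}{\mathrm{id}}

\title{Courant-Nijenhuis algebroids: graded geometry and integrability}
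\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify Courant 1-derivations with the invariant, compatible (1,1)-tensor fields on symplectic NQ-manifolds of degree 2, answering a question of Bursztyn, Drummond and Netto, and use this to strengthen their two main theorems. Over a connected base, an almost complex Courant 1-derivation defines a holomorphic Courant algebroid as soon as the anchor has corank at most 2 at a single point, and this bound is optimal. Courant-Nijenhuis algebroids without real eigenvalues are canonically holomorphic. The description of Courant 1-derivations on doubles extends to arbitrary lagrangian splittings. We also classify Courant 1-derivations on all transitive Courant algebroids.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A linear (1,1)-tensor field $K$ on a vector bundle $E\to M$ is encoded by a 1-derivation, a triple $\calD=(D,l,r)$ made of a first-order operator and endomorphisms of $E$ and $TM$ \cite{HT}. This language underlies Dirac-Nijenhuis structures \cite{BDN} and Lie-Nijenhuis bialgebroids \cite{Dru}. When $E$ is a Courant algebroid, Bursztyn, Drummond and Netto \cite{CN} use four equations to single out the \emph{Courant 1-derivations}, and they call $(E,\calD)$ a \emph{Courant-Nijenhuis algebroid} if in addition $K$ has no Nijenhuis torsion. They prove two main theorems.
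\begin{itemize}
\item[(a)] If $K$ is almost complex and Nijenhuis, the four equations say that $E$ is a holomorphic Courant algebroid \cite[Thm.~5.3]{CN}.
\item[(b)] If $\calD$ preserves both summands of a lagrangian splitting $E=A\oplus A^*$, the four equations say that $\calD$ is compatible with the proto bialgebroid $(A,A^*)$ \cite[Thm.~6.1]{CN}.
\end{itemize}
They leave open what the equations mean geometrically, and ask whether supergeometry explains them \cite[Rem.~3.7]{CN}.

We answer this question. Let $(\M,\omega,Q)$ be the symplectic NQ-manifold of $E$ \cite{Roy}. Self-dual 1-derivations on $E$ are the same as (1,1)-tensor fields $N$ of degree 0 on $\M$ such that $\omega(N\cdot,\cdot)$ is a closed 2-form. The four equations become the single condition $\Lie_QN=0$, and $K$ is Nijenhuis if and only if $N$ is (Theorem~\ref{thm:graded}).

This allows us to remove hypotheses from both (a) and (b). In (a), the Nijenhuis condition is redundant when $M$ is connected and the anchor has corank at most 2 at one point (Theorem~\ref{thm:auto}). The corank is necessarily even, and there are counterexamples in every even corank greater than 2. Alternatively, one can keep the Nijenhuis condition and replace the equation $K^2=-\id$ by the open condition that $l$ and $r$ have no real eigenvalues (Theorem~\ref{thm:spectral}). In (b), no invariance of the splitting is needed (Theorem~\ref{thm:split} and Corollary~\ref{cor:double}). This matters because some Courant-Nijenhuis algebroids have no invariant splitting, even locally.

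The paper is organized in the following way. In \S\ref{sec:1der} we lift self-dual 1-derivations to $\M$. In \S\ref{sec:CA} we interpret the Courant equations, and show that a Courant-Nijenhuis algebroid carries a hierarchy of compatible Courant brackets. In \S\ref{sec:trans} we find all Courant 1-derivations on a transitive Courant algebroid (Theorem~\ref{thm:trans}); this completes the list of examples on $TM\oplus T^*M$ given in \cite[\S4]{CN}. Holomorphic structures are treated in \S\ref{sec:hol}, and splittings in \S\ref{sec:double}.

\begin{rmk}
Several ingredients come from earlier work. Identity \eqref{eq:MM} is classical on ordinary manifolds \cite{MM,Cra}. The use of functional calculus to obtain complex structures and local splittings from a Nijenhuis operator is taken from \cite[\S3]{BKM}. The obstruction in Theorem~\ref{thm:trans} is the Pontryagin class known from the theory of Courant extensions \cite{Sev,Bre,CSX}, which is studied through closed 2-forms of degree 2 in \cite{PS}. The Nijenhuis tensors and hierarchies of \cite{Gra,KS,ALN} are also described supergeometrically, but they are different objects: they are endomorphisms of $E$ and give quadratic \emph{functions} on $\M$.
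\hfill$\diamond$
\end{rmk}

\section{1-Derivations on pseudo-euclidean vector bundles}\label{sec:1der}

Throughout, $E\to M$ is a real vector bundle with a nondegenerate symmetric pairing $\la\cdot,\cdot\ra$. Products of operators are compositions.

\subsection{Self-dual 1-derivations}

A \emph{1-derivation} $\calD=(D,l,r)$ consists of $l\in\mathrm{End}(E)$, $r\in\mathrm{End}(TM)$ and a linear map $D:\Gamma(E)\to\Omega^1(M,E)$ with
\begin{equation}\label{eq:leib}
D_X(f\sigma)=fD_X\sigma+X(f)\,l\sigma-(rX)(f)\,\sigma .
\end{equation}
Put $S(\sigma,\tau)=\la l\sigma,\tau\ra$ and $C(\sigma,\tau)=\la D_{(\cdot)}\sigma,\tau\ra\in\Omega^1(M)$. Then $\calD$ is \emph{self-dual} if $S$ is symmetric and
\begin{equation}\label{eq:sd}
C(\sigma,\tau)+C(\tau,\sigma)=dS(\sigma,\tau)-r^*d\la\sigma,\tau\ra .
\end{equation}
Write $[X,Y]_r=[rX,Y]+[X,rY]-r[X,Y]$ and
$$
\N_r(X,Y)=[rX,rY]-r[X,Y]_r,\qquad \F(X,Y)=[D_X,D_Y]-lD_{[X,Y]}+D_{[X,Y]_r}.
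$$
Let $K$ be the linear (1,1)-tensor field of $\calD$. By \cite[\S6]{HT}, $K$ is Nijenhuis if and only if
\begin{equation}\label{eq:nij}
\N_r=0,\qquad [D_X,l]=0,\qquad \F=0,
\end{equation}
and then $\calD$ is called \emph{Nijenhuis}. The \emph{square} of $\calD$ is the 1-derivation
$$
\calD^2=(X\mapsto lD_X+D_{rX},\ l^2,\ r^2).
$$
By the same reference, $K^2=-\id$ if and only if $\calD^2=(0,-\id,-\id)$, and then $\calD$ is called \emph{almost complex}. An almost complex Nijenhuis 1-derivation is called \emph{Dolbeault}; it is the same as a holomorphic structure on $E\to M$.

If $\calD$ is self-dual, two applications of \eqref{eq:sd} give
$$
\la(lD_X+D_{rX})\sigma,\tau\ra+\la\sigma,(D_Xl+D_{rX})\tau\ra=X\la l^2\sigma,\tau\ra-(r^2X)\la\sigma,\tau\ra .
$$
Hence \emph{$\calD^2$ is self-dual if and only if $[D_X,l]=0$ for all $X$.}

\subsection{Equivalence with tensor fields on graded manifolds}

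By \cite[Thm.~3.3]{Roy}, pseudo-euclidean vector bundles are equivalent to symplectic N-manifolds $(\M,\omega)$ of degree 2. We recall what is needed. The algebra $\A=\bigoplus_k\A^k$ of functions on $\M$ is generated in degrees $0,1,2$, and has a nondegenerate Poisson bracket $\pi=\{\cdot,\cdot\}$ of degree $-2$. Here $\A^0=C^\infty(M)$, $\A^1=\Gamma(E)$ and $\{\sigma,\tau\}=\la\sigma,\tau\ra$. An element $u\in\A^2$ is identified with the action of $\{u,\cdot\}$ on $\A^0\oplus\A^1$. This action consists of a vector field on $M$, the \emph{symbol} of $u$, and a derivation of $E$ over it preserving the pairing. All such pairs occur. Those with zero symbol form $\Gamma(\wedge^2E)$, and
$$
\{\sigma\tau,\zeta\}=\la\tau,\zeta\ra\sigma-\la\sigma,\zeta\ra\tau .
$$
A metric connection gives an isomorphism $\Gamma(\wedge E\otimes \mathrm{Sym}\,TM)\cong\A$ that sends $X$ to $\nabla_X$.

We reserve $f,h$ for elements of $\A^0$, and $\sigma,\tau,\zeta$ for elements of $\A^1$. The letters $u,v$ denote elements of $\A^2$, with symbols $X,Y$. The hamiltonian vector field of $F\in\A$ is $V_F=\{F,\cdot\}$.

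A function of positive degree that commutes with $\A^{\le1}=\A^0\oplus\A^1$ is zero: commuting with $\A^0$ puts it in $\Gamma(\wedge E)$, and then all its contractions vanish. If $E$ has positive rank, it is enough to commute with $\A^1$, since every function on $M$ is locally of the form $\{\sigma,\tau\}$.

A \emph{$k$-cochain} is a homogeneous, graded skew-symmetric $k$-derivation of $\A$. Evaluation on hamiltonian vector fields identifies $k$-forms with $k$-cochains. Up to sign, it takes $d$ to the Chevalley-Eilenberg differential $\delta$ of $\pi$. The Lie derivative of a 2-cochain is
$$
\Lie_ZR=Z\circ R-(-1)^{|Z||R|}R\circ(Z\otimes1+1\otimes Z).
$$
It satisfies $[\Lie_Z,\Lie_{Z'}]=\Lie_{[Z,Z']}$, and $\Lie_Z$ preserves cocycles if $Z$ is hamiltonian.

\begin{lem}\label{lem:rigid}
Let $R$ be a $k$-cochain that vanishes whenever one argument lies in $\A^{\le1}$. Then
$$
\delta R(u_1,\dots,u_k,F)=\pm\{R(u_1,\dots,u_k),F\},\qquad u_i\in\A^2,\ F\in\A^{\le1}.
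$$
In particular, if $\delta R=0$ and $R(u_1,\dots,u_k)$ has positive degree, then $R=0$.
\end{lem}

\begin{proof}
In every other term of $\delta R$, one argument of $R$ is $F$ or $\{u_i,F\}$, and these lie in $\A^{\le1}$. The last assertion follows because a cochain is determined by its values on generators.
\end{proof}

Let $N$ be a (1,1)-tensor field of degree 0 on $\M$, that is, a degree-preserving $\A$-linear endomorphism of the module of vector fields. We call $N$ \emph{compatible} if $\omega_N=\omega(N\cdot,\cdot)$ is a closed 2-form. Equivalently,
$$
P(F,G)=(NV_F)(G)
$$
is a 2-cocycle, of degree $-2$. The cocycle condition is the Jacobi identity for $\pi+tP$ to first order in $t$, and can be written in either of the forms
\begin{equation}\label{eq:cocycle}
\Lie_{V_F}P=-\Lie_{NV_F}\pi,\qquad\qquad V_{P(F,G)}=[V_F,V_G]_N .
\end{equation}

\begin{prop}\label{prop:lift}
The formulas
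\begin{equation}\label{eq:P}
P(\sigma,\tau)=\la l\sigma,\tau\ra,\qquad P(u,f)=(rX)(f),\qquad P(u,\sigma)=u(l\sigma)-D_X\sigma
\end{equation}
define a linear bijection between compatible tensors $N$ on $\M$ and self-dual 1-derivations on $E$.
\end{prop}

\begin{proof}
Let $P$ be a 2-cocycle of degree $-2$. For degree reasons $P(f,h)=P(f,\sigma)=0$. So $P(\sigma,\tau)$ is symmetric and $C^\infty(M)$-bilinear, which defines $l$. The expressions $P(u,f)$ and $u(l\sigma)-P(u,\sigma)$ are $C^\infty(M)$-linear in $u$ and vanish for $u=\tau\zeta$. They therefore depend only on $X$, and define $r$ and $D$. The Leibniz rule for $P(u,f\sigma)$ is \eqref{eq:leib}. The first equation in \eqref{eq:cocycle}, with $F=u$ and evaluated on $(\sigma,\tau)$, reads
$$
X\la l\sigma,\tau\ra-\la lu\sigma,\tau\ra-\la l\sigma,u\tau\ra=-(rX)\la\sigma,\tau\ra+\la(ul-D_X)\sigma,\tau\ra+\la\sigma,(ul-D_X)\tau\ra .
$$
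Since $u$ preserves the pairing, this is \eqref{eq:sd}.

\smallskip
\noindent\textbf{Uniqueness.} Apply Lemma~\ref{lem:rigid} to the difference of two cocycles with the same 1-derivation.

\smallskip
\noindent\textbf{Existence.} Let $\calD$ be self-dual and choose a metric connection $\nabla$. By \eqref{eq:leib} and \eqref{eq:sd}, the operator $\frac12(\nabla_Xl+l\nabla_X)-D_X$ is a derivation of $E$ over $rX$ that preserves the pairing. So there is a $C^\infty(M)$-linear derivation $Z$ of $\A$, of degree 0, with
$$
Z\sigma=\tfrac12l\sigma,\qquad Z(\nabla_X)=\tfrac12(\nabla_Xl+l\nabla_X)-D_X .
$$
The coboundary $P=-\Lie_Z\pi$ is given by $P(F,G)=\{ZF,G\}+\{F,ZG\}-Z\{F,G\}$. Substituting shows that it satisfies \eqref{eq:P} with $u=\nabla_X$.
\end{proof}

For $\mu$ in $\Omega^1(M)$ or $\Omega^1(M,E)$, let $\iota_\mu$ be the vector field on $\M$ that kills $\A^{\le1}$ and sends $u$ to $\mu(X)$. Thus $\iota_{dh}=-V_h$ and $\iota_{\zeta\otimes dh}=-\zeta V_h$. Formulas \eqref{eq:P} say that
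\begin{equation}\label{eq:NV}
N\iota_\mu=\iota_{\mu\circ r},\qquad NV_\sigma=V_{l\sigma}+\iota_{D\sigma}.
\end{equation}
Let $P_2$ be the 2-cochain of $N^2$, which need not be a cocycle. By \eqref{eq:NV}, $P_2$ satisfies \eqref{eq:P} for the triple $(D_Xl+D_{rX},l^2,r^2)$. This triple is $\calD^2$ when $[D_X,l]=0$.

\subsection{The Nijenhuis condition}

Suppose that $b$, $b_N$ and $b_{N^2}$ are all 2-forms. Then
\begin{equation}\label{eq:MM}
b(\N_N(Z,Z'),\cdot)=db_N(NZ,Z',\cdot)+db_N(Z,NZ',\cdot)-db(NZ,NZ',\cdot)-db_{N^2}(Z,Z',\cdot).
\end{equation}
For even vector fields this follows by expanding each term on the right with $i_{Z'}i_Zdb=\Lie_Zi_{Z'}b-i_{[Z,Z']}b-i_{Z'}di_Zb$. The general case follows by the sign rule, as $N$ is even.

Now let $N$ be compatible. By \eqref{eq:cocycle}, $\N_N(V_F,V_G)=[NV_F,NV_G]-NV_{P(F,G)}$. So $J(F,G,\cdot):=\N_N(V_F,V_G)$ is the jacobiator of $P$. Taking $b=\omega$ in \eqref{eq:MM} gives
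\begin{equation}\label{eq:J}
J=\pm\,\delta P_2 .
\end{equation}

\begin{prop}\label{prop:nij}
One has $J(u,\sigma,\tau)=-\la[D_X,l]\sigma,\tau\ra$. If $[D_X,l]=0$ for all $X$, then
\begin{equation}\label{eq:Jval}
J(u,v,f)=\N_r(X,Y)(f),\qquad J(u,v,\sigma)=\F(X,Y)\sigma .
\end{equation}
Consequently the following are equivalent: $\calD$ is Nijenhuis; $N$ is Nijenhuis; $P$ is a Poisson bracket; $\omega_{N^2}$ is closed.
\end{prop}

\begin{proof}
Write $\hat u=ul-D_X$ for the action of $P(u,\cdot)$ on $\Gamma(E)$. Then
\begin{align*}
J(u,\sigma,\tau)&=(rX)\la l\sigma,\tau\ra-\la l\sigma,\hat u\tau\ra-\la l\hat u\sigma,\tau\ra\\
&=(rX)\la l\sigma,\tau\ra-X\la l\sigma,l\tau\ra+\la l\sigma,D_X\tau\ra+\la lD_X\sigma,\tau\ra .
\end{align*}
By \eqref{eq:sd} for the pair $(l\sigma,\tau)$, this equals $\la(lD_X-D_Xl)\sigma,\tau\ra$.

By \eqref{eq:cocycle}, $w=P(u,v)$ has symbol $[X,Y]_r$, which gives the formula for $J(u,v,f)$. It acts on $\Gamma(E)$ as
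$$
w=[\hat u,v]+[u,\hat v]-\widehat{[u,v]}=ulv-vlu+[v,D_X]-[u,D_Y]+D_{[X,Y]} .
$$
Hence $J(u,v,\cdot)$ acts on $\Gamma(E)$ as
$$
[\hat u,\hat v]-wl+D_{[X,Y]_r}=u[D_Y,l]-v[D_X,l]+[D_X,D_Y]-D_{[X,Y]}l+D_{[X,Y]_r},
$$
which proves \eqref{eq:Jval}.

On the remaining triples of generators with an entry in $\A^{\le1}$, the cochain $J$ vanishes for degree reasons. So \eqref{eq:nij} holds if and only if $J$ vanishes whenever one argument lies in $\A^{\le1}$. By \eqref{eq:J} and Lemma~\ref{lem:rigid}, this means that $J=0$, which is each of the other three conditions.
\end{proof}

Note from \eqref{eq:Jval} that $\F(X,Y)$ is $C^\infty(M)$-bilinear in $X,Y$ when $D$ commutes with $l$.

\section{1-Derivations on Courant algebroids}\label{sec:CA}

By \cite[Thm.~4.5]{Roy}, Courant structures $(\an,\Cour{\cdot,\cdot})$ on $(E,\la\cdot,\cdot\ra)$ correspond to functions $\Theta\in\A^3$ with $\{\Theta,\Theta\}=0$. The vector field $Q=V_\Theta$ satisfies
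$$
[Q,Q]=0,\qquad Qf=\an^*df,\qquad Q\sigma=\Cour{\sigma,\cdot}\in\A^2,
$$
and $Q\sigma$ has symbol $\an\sigma$. We use the convention $\Cour{\sigma,\tau}+\Cour{\tau,\sigma}=\an^*d\la\sigma,\tau\ra$.

\subsection{The Courant equations}

A \emph{Courant 1-derivation} \cite[Def.~3.3]{CN} is a self-dual 1-derivation such that
\begin{align}
\tag{CN1} \an l&=r\an,\\
\tag{CN2} \an D_X\sigma&=(\Lie_{\an\sigma}r)X,\\
\tag{CN3} l\Cour{\sigma,\tau}&=\Cour{\sigma,l\tau}-D_{\an\tau}\sigma-\an^*C(\sigma,\tau),\\
\tag{CN4} D_X\Cour{\sigma,\tau}&=\Cour{\sigma,D_X\tau}-\Cour{\tau,D_X\sigma}+D_{[\an\tau,X]}\sigma-D_{[\an\sigma,X]}\tau-\an^*i_XdC(\sigma,\tau).
\end{align}

Two constructions explain these equations. The first is the Lie derivative of $\calD$ along the infinitesimal automorphism $Q\sigma$ of $E$,
$$
\Lie_\sigma\calD=\big(X\mapsto[Q\sigma,D_X]-D_{[\an\sigma,X]},\ [Q\sigma,l],\ \Lie_{\an\sigma}r\big).
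$$
Differentiating \eqref{eq:P} shows that it corresponds to the cocycle $\Lie_{V_{Q\sigma}}P$. The second assigns to any bundle map $\mu:TM\to E$ the triple $\calD^\mu=(D^\mu,\ \mu\an+\an^*\mu^*,\ \an\mu)$, where
\begin{equation}\label{eq:inner}
D^\mu_X\tau=\Cour{\tau,\mu X}-\mu[\an\tau,X]+\an^*i_Xd(\mu^*\tau).
\end{equation}
We call such triples \emph{inner}.

\begin{lem}\label{lem:inner}
The triple $\calD^\mu$ is the self-dual 1-derivation of the cocycle $P^\mu=-\Lie_{[Q,\iota_\mu]}\pi$.
\end{lem}

\begin{proof}
Both sides are local and additive in $\mu$, so take $\mu=\zeta\otimes dh$, and put $\eta=\an^*dh$. Then $Z=[Q,\iota_\mu]=-(Q\zeta)V_h+\zeta V_\eta$ satisfies
$$
Zf=0,\qquad Z\tau=\la\eta,\tau\ra\zeta,\qquad Zu=X(h)\,Q\zeta-\zeta\cdot u(\eta).
$$
Therefore $P^\mu(\sigma,\tau)=\la\eta,\sigma\ra\la\zeta,\tau\ra+\la\eta,\tau\ra\la\zeta,\sigma\ra$ and $P^\mu(u,f)=X(h)\,(\an\zeta)(f)$. These give the stated $l$ and $r$. Moreover,
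$$
P^\mu(u,\tau)=X(h)\Cour{\zeta,\tau}-(X\la\eta,\tau\ra)\zeta+\la\zeta,\tau\ra u(\eta)+u(\la\eta,\tau\ra\zeta).
$$
By \eqref{eq:P}, $D_X\tau=(X\la\zeta,\tau\ra)\eta+(X\la\eta,\tau\ra)\zeta-X(h)\Cour{\zeta,\tau}$. Expanding \eqref{eq:inner} gives the same expression.
\end{proof}

\begin{thm}\label{thm:graded}
Let $\calD$ be a self-dual 1-derivation on a Courant algebroid $E$, and let $N$ be its tensor on $\M$. The following are equivalent:
\begin{itemize}
\item[(a)] $\calD$ is a Courant 1-derivation;
\item[(b)] $\an l=r\an$, and $\Lie_\sigma\calD=\calD^{D\sigma}$ for all $\sigma\in\Gamma(E)$;
\item[(c)] $\Lie_QN=0$;
\item[(d)] the vector field $NQ$ is hamiltonian.
\end{itemize}
Hence Courant-Nijenhuis algebroids are equivalent to symplectic NQ-manifolds of degree 2 with a compatible, $Q$-invariant Nijenhuis tensor of degree 0.
\end{thm}

\begin{proof}
The $r$-, $l$- and $D$-components of the equation $\Lie_\sigma\calD=\calD^{D\sigma}$ are, term by term, (CN2), (CN3) and (CN4). So (a) and (b) are equivalent.

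Put $R=\Lie_QP$. Since $\Lie_Q\pi=0$, condition (c) means that $R=0$. By \eqref{eq:cocycle}, $R=-\Lie_{NQ}\pi$, and symplectic vector fields of degree 1 are hamiltonian \cite[Lem.~2.2]{Roy}. So (c) and (d) are equivalent.

To compare (b) and (c), first note that
\begin{equation}\label{eq:R1}
R(\sigma,f)=-P(Q\sigma,f)+P(\sigma,Qf)=(\an l\sigma-r\an\sigma)(f).
\end{equation}
Next, \eqref{eq:cocycle} and \eqref{eq:NV} give $\Lie_{V_\sigma}P=-\Lie_{\iota_{D\sigma}}\pi$. Since $[V_\sigma,Q]=V_{Q\sigma}$, we obtain
\begin{equation}\label{eq:R2}
\Lie_{V_\sigma}R=\Lie_{V_{Q\sigma}}P+\Lie_Q\Lie_{\iota_{D\sigma}}\pi=\Lie_{V_{Q\sigma}}P-P^{D\sigma}.
\end{equation}
This is the cocycle of $\Lie_\sigma\calD-\calD^{D\sigma}$. Thus (c) implies (b).

Assume (b). If $E$ has rank zero then $Q=0$, so suppose that the rank is positive. We prove $R(F,G)=0$ by induction on $|F|+|G|$. For $|F|+|G|\le1$ this follows from \eqref{eq:R1}, as $R$ has degree $-1$. For $|F|+|G|\ge2$, Proposition~\ref{prop:lift} and \eqref{eq:R2} give
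\begin{equation}\label{eq:ind}
0=(\Lie_{V_\sigma}R)(F,G)=\{\sigma,R(F,G)\}\pm R(\{\sigma,F\},G)\pm R(F,\{\sigma,G\}).
\end{equation}
The last two terms vanish by induction. So $R(F,G)$ has positive degree and commutes with $\A^1$, hence it is zero.

The final assertion follows from Propositions~\ref{prop:lift} and~\ref{prop:nij}.
\end{proof}

Since $[Q,[Q,\iota_\mu]]=0$, we have $\Lie_QP^\mu=0$. So \emph{every inner 1-derivation is a Courant 1-derivation}.

We will need the symmetries of (CN3) and (CN4). Apply the $l$- and $D$-components of $\Lie_{\sigma_1}\calD-\calD^{D\sigma_1}$ to $\sigma_2$, and pair with $\sigma_3$. With $C_{ij}=C(\sigma_i,\sigma_j)$, the results are
\begin{align}
W_3(\sigma_1,\sigma_2,\sigma_3)={}&(\an\sigma_1)S(\sigma_2,\sigma_3)-S(\Cour{\sigma_1,\sigma_2},\sigma_3)-S(\sigma_2,\Cour{\sigma_1,\sigma_3})\label{eq:W3}\\
&-C_{12}(\an\sigma_3)-C_{13}(\an\sigma_2),\nonumber\\
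W_4(\sigma_1,\sigma_2,\sigma_3)={}&\Lie_{\an\sigma_1}C_{23}-\Lie_{\an\sigma_2}C_{13}+i_{\an\sigma_3}dC_{12}\label{eq:W4}\\
&-C(\Cour{\sigma_1,\sigma_2},\sigma_3)-C(\sigma_2,\Cour{\sigma_1,\sigma_3})+C(\sigma_1,\Cour{\sigma_2,\sigma_3}).\nonumber
\end{align}
Thus (CN3) is $W_3=0$ and (CN4) is $W_4=0$.

\begin{lem}\label{lem:sym}
Let $\calD$ be self-dual.
\begin{itemize}
\item[(i)] $W_3$ is symmetric in $\sigma_2,\sigma_3$. If \textup{(CN1)} holds, its cyclic sum vanishes.
\item[(ii)] If \textup{(CN1)--(CN3)} hold, then $W_4\in\Omega^1(M,\wedge^3E^*)$, and $W_4(\sigma_1,\sigma_2,\sigma_3)(\an\sigma_4)$ is skew-symmetric in all four sections.
\end{itemize}
\end{lem}

\begin{proof}
(i) The symmetry is visible in \eqref{eq:W3}. By \eqref{eq:sd} and the formula for the symmetric part of the bracket, the cyclic sum of $W_3$ is the cyclic sum of $(r\an\sigma_3-\an l\sigma_3)\la\sigma_1,\sigma_2\ra$.

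(ii) The self-dual 1-derivation $\Lie_{\sigma_1}\calD-\calD^{D\sigma_1}$ has vanishing $l$- and $r$-components. So $W_4$ is tensorial and skew-symmetric in $\sigma_2,\sigma_3$. Also, \eqref{eq:ind} still holds for $|F|+|G|=2$, so $R(F,G)=0$ whenever $|F|+|G|\le2$. Evaluating \eqref{eq:R2} on $(u,\sigma_2)$ then gives
$$
W_4(\sigma_1,\sigma_2,\sigma_3)(X)=\la\{R(u,\sigma_2),\sigma_1\},\sigma_3\ra .
$$
The identity $\delta R(u,\sigma_2,f)=0$ reduces to $\{R(u,\sigma_2),f\}=0$. Thus $R(u,\sigma_2)\in\Gamma(\wedge^2E)$, and $W_4$ is skew-symmetric in $\sigma_1,\sigma_3$ as well. Finally, $\Lie_QR=0$ because $[Q,Q]=0$. Evaluated on $(\sigma_4,\sigma_2)$, this reads $R(Q\sigma_4,\sigma_2)+R(Q\sigma_2,\sigma_4)=0$, which is the remaining skew-symmetry.
\end{proof}

\subsection{Powers and hierarchies}

The \emph{spectrum} of $\calD$ at $x\in M$ is the set of complex eigenvalues of $l_x$ and $r_x$.

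\begin{prop}\label{prop:calc}
Let $\calD$ be a Courant-Nijenhuis 1-derivation. Let $\psi$ be holomorphic on a conjugation-invariant open set containing the spectrum at every point, with $\psi(\bar z)=\overline{\psi(z)}$. Then $\psi(N)$ is the tensor of a Courant-Nijenhuis 1-derivation $\psi(\calD)$, whose endomorphisms are $\psi(l)$ and $\psi(r)$.
\end{prop}

\begin{proof}
The (1,1)-tensors of degree 0 on $\M$ are the sections of a bundle of finite-dimensional algebras over $M$. In the frame of hamiltonian vector fields of local coordinates, $N$ is block triangular with diagonal blocks $r^*$, $l$, $r$. So the holomorphic functional calculus applies pointwise, and $\psi(N)$ is real with diagonal blocks $\psi(r)^*$, $\psi(l)$, $\psi(r)$. Near any point of $M$ we can use a fixed contour to write
$$
\psi(N)=\frac1{2\pi\ii}\oint\psi(z)(z-N)^{-1}dz .
$$
Each resolvent is $\omega$-symmetric and $Q$-invariant. Apply \eqref{eq:MM} to the Nijenhuis tensor $z-N$ and the form $b=\omega_{(z-N)^{-1}}$. The forms $b_{z-N}=\omega$ and $b_{(z-N)^2}=z\omega-\omega_N$ are closed, so $db=0$. Hence $\psi(N)$ is compatible and $Q$-invariant. The same holds for $\psi(N)^2=\psi^2(N)$, so $\psi(N)$ is Nijenhuis by Proposition~\ref{prop:nij}.
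\end{proof}

For $\psi=z^k$ we obtain Courant-Nijenhuis 1-derivations $(D^{(k)},l^k,r^k)$. By \eqref{eq:NV}, $D^{(k)}_X=\sum_{i+j=k-1}l^iD_{r^jX}$.

\begin{cor}
On a Courant-Nijenhuis algebroid, for each $k\ge0$, the anchor $r^k\an$ and the bracket
$$
\Cour{\sigma,\tau}_k=\Cour{l^k\sigma,\tau}+D^{(k)}_{\an\tau}\sigma-\an^*\la D^{(k)}_{(\cdot)}\sigma,\tau\ra
$$
define a Courant structure on $(E,\la\cdot,\cdot\ra)$. So does every linear combination of these structures.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:graded}(d), $N^kQ=V_{\Theta_k}$ for some $\Theta_k\in\A^3$. The vanishing of $\N_N$ means that $\Lie_{NZ}N=N\Lie_ZN$ for all $Z$. So $\Lie_{N^iQ}N=0$, and $[N^iQ,N^jQ]=N^{i+j}[Q,Q]=0$. Hence $\{\Theta_i,\Theta_j\}=0$.

It suffices to compute the structure for $k=1$, since that computation applies to $N^k$. For $\alpha\in\Omega^1(M)$ we have $\iota_\alpha\Theta=\an^*\alpha$. By \eqref{eq:NV},
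$$
(NQ)f=-P(f,\Theta)=\an^*r^*df,\qquad (NQ)\sigma=P(\sigma,\Theta)=Q(l\sigma)+\iota_{D\sigma}\Theta .
$$
Finally, $\iota_{\zeta\otimes\alpha}\Theta=\zeta\cdot\an^*\alpha$ acts on $\tau$ as $\alpha(\an\tau)\zeta-\la\zeta,\tau\ra\an^*\alpha$.
\end{proof}

In particular the square of a Courant-Nijenhuis 1-derivation is Courant. The next result says exactly how much of the converse holds.

\begin{thm}\label{thm:square}
Let $\calD$ be a Courant 1-derivation. Then $\calD^2$ is a Courant 1-derivation if and only if, for all $X$ and $\sigma$,
\begin{equation}\label{eq:basic}
[D_X,l]=0,\qquad \N_r(\an\sigma,X)=0,\qquad \F(\an\sigma,X)=0 .
\end{equation}
If the anchor has corank at most 1 on a dense set, then $\calD$ is Nijenhuis if and only if $\calD^2$ is a Courant 1-derivation.
\end{thm}

\begin{proof}
The first equation in \eqref{eq:basic} is equivalent to the self-duality of $\calD^2$, so we may assume it. Let $P'$ be the cocycle of $\calD^2$, and put $\Delta=P_2-P'$. Both $P_2$ and $P'$ satisfy \eqref{eq:P} for $\calD^2$, so $\Delta$ vanishes whenever one argument lies in $\A^{\le1}$. By \eqref{eq:J}, $\delta\Delta=\pm J$. Lemma~\ref{lem:rigid} and \eqref{eq:Jval} show that $\Delta(u,v)\in\A^2$ acts on $\A^0$ as $\pm\N_r(X,Y)$, and on $\A^1$ as $\pm\F(X,Y)$.

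Since $\Lie_QN=0$, we have $\Lie_QP_2=0$. Hence $\Lie_QP'=-\Lie_Q\Delta$, and for all $G\in\A$,
$$
(\Lie_QP')(f,G)=0,\qquad(\Lie_QP')(\sigma,G)=\Delta(Q\sigma,G).
$$
By Lemma~\ref{lem:rigid}, the cocycle $\Lie_QP'$ is zero if and only if $\Delta(Q\sigma,v)=0$ for all $\sigma$ and $v$. These are the last two equations in \eqref{eq:basic}, so Theorem~\ref{thm:graded} gives the first assertion.

For the second, note that a skew-symmetric bilinear map is zero if it vanishes whenever one argument lies in a given hyperplane.
\end{proof}

\section{Courant 1-derivations in the transitive case}\label{sec:trans}

Suppose that $\an$ is surjective, and put $\g=\ker\an/\an^*T^*M$. Recall that $\an\an^*=0$ and $\Cour{\sigma,\an^*\alpha}=\an^*\Lie_{\an\sigma}\alpha$. The bracket thus induces an action $\sigma\cdot e$ of $\Gamma(E)$ on $\Gamma(\g)$. Let $\mathrm{Inv}(E)$ be the space of symmetric forms $q$ on $\g$, possibly degenerate, such that
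$$
(\an\sigma)q(e,e')=q(\sigma\cdot e,e')+q(e,\sigma\cdot e').
$$
Fix a splitting $\lambda:TM\to E$ of $\an$, and let $\theta:E\to\g$ send $\sigma$ to the class of $\sigma-\lambda\an\sigma$. Put $\nabla_Xe=\lambda X\cdot e$ and $\Phi(X,Y)=\theta\Cour{\lambda X,\lambda Y}$. Then $\nabla$ is a connection on $\g$, $\Phi\in\Omega^2(M,\g)$, and
\begin{equation}\label{eq:theta}
\theta\Cour{\sigma,\tau}=\sigma\cdot\theta\tau-\nabla_{\an\tau}\theta\sigma+\Phi(\an\sigma,\an\tau).
\end{equation}
For $q\in\mathrm{Inv}(E)$, the closed 4-form $q(\Phi\wedge\Phi)$ is the Chern-Weil form of the transitive Lie algebroid $E/\an^*T^*M$.

Given $q\in\mathrm{Inv}(E)$ and $\gamma\in\Omega^3(M)$, define $\calD_{q,\gamma}$ by $r=0$, $S(\sigma,\tau)=q(\theta\sigma,\theta\tau)$ and
$$
C(\sigma,\tau)=q(\nabla\theta\sigma-i_{\an\sigma}\Phi,\theta\tau)+q(i_{\an\tau}\Phi,\theta\sigma)+i_{\an\tau}i_{\an\sigma}\gamma .
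$$
Since $\nabla q=0$, this is a self-dual 1-derivation. Let $\mathrm{CDer}(E)$ and $\mathrm{Inn}(E)$ be the spaces of Courant and of inner 1-derivations.

\begin{thm}\label{thm:trans}
The Courant 1-derivations of a transitive Courant algebroid are exactly the sums
$$
\calD^\mu+\calD_{q,\gamma},\qquad \mu\in\Omega^1(M,E),\quad q\in\mathrm{Inv}(E),\quad d\gamma=\tfrac12q(\Phi\wedge\Phi).
$$
There is an exact sequence
$$
0\to H^3(M,\R)\to\mathrm{CDer}(E)/\mathrm{Inn}(E)\to\mathrm{Inv}(E)\to H^4(M,\R),
$$
whose maps are $[\gamma]\mapsto[\calD_{0,\gamma}]$, the restriction of $S$ to $\ker\an$, and $q\mapsto[q(\Phi\wedge\Phi)]$.
\end{thm}

\begin{proof}
\noindent\emph{Claim 1. $\calD_{q,\gamma}$ satisfies \textup{(CN1)--(CN3)}. It satisfies \textup{(CN4)} if and only if $d\gamma=\frac12q(\Phi\wedge\Phi)$.}

\smallskip
Equations (CN1) and (CN2) hold because $S(\sigma,\an^*\alpha)=0$ and $C(\sigma,\an^*\alpha)=0$. Put $\eta=\nabla\theta\sigma_1-i_{\an\sigma_1}\Phi$. By \eqref{eq:theta} and the invariance of $q$, the first line of \eqref{eq:W3} equals
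$$
q(\eta(\an\sigma_2),\theta\sigma_3)+q(\eta(\an\sigma_3),\theta\sigma_2).
$$
So does $C_{12}(\an\sigma_3)+C_{13}(\an\sigma_2)$, because the last two terms of $C$ cancel in this sum. This is (CN3).

By Lemma~\ref{lem:sym}(ii) and the surjectivity of $\an$, $W_4$ vanishes if one of its arguments lies in $\ker\an$. We may therefore take $\sigma_j=\lambda X_j$, with commuting vector fields $X_j$. Write $i_j=i_{X_j}$ and $\Phi_{jk}=\Phi(X_j,X_k)$. Then $C_{jk}=i_ki_j\gamma$, and $\Cour{\sigma_j,\sigma_k}$ lies in $\ker\an$ with class $\Phi_{jk}$. For $\zeta\in\Gamma(\ker\an)$ we have $C(\zeta,\sigma_j)=-C(\sigma_j,\zeta)=q(i_j\Phi,\theta\zeta)$. So \eqref{eq:W4} gives
\begin{align*}
W_4(\sigma_1,\sigma_2,\sigma_3)&=i_3i_2i_1d\gamma-q(i_3\Phi,\Phi_{12})+q(i_2\Phi,\Phi_{13})-q(i_1\Phi,\Phi_{23})\\
&=i_3i_2i_1\big(d\gamma-\tfrac12q(\Phi\wedge\Phi)\big).
\end{align*}

\smallskip
\noindent\emph{Claim 2. Every Courant 1-derivation $\calD$ is of the form $\calD^\mu+\calD_{q,\gamma}$.}

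\smallskip
By (CN1), the restriction of $S$ to $\ker\an$ descends to a form $q$ on $\g$. It is invariant, by \eqref{eq:W3} with $\sigma_2,\sigma_3\in\Gamma(\ker\an)$. For inner 1-derivations $q=0$.

After subtracting $\calD^{\lambda r}$ we may assume that $r=0$, so that $S(\cdot,\an^*\alpha)=0$. The form $S'=S-q(\theta\cdot,\theta\cdot)$ vanishes on $\ker\an\times\ker\an$. Define $\mu$ by
$$
\la\mu X,\tau\ra=S'(\lambda X,\tau)-\tfrac12S'(\lambda X,\lambda\an\tau).
$$
Then $\an\mu=0$, and $\la\mu\an\sigma,\tau\ra+\la\sigma,\mu\an\tau\ra=S'(\sigma,\tau)$. So $\calD-\calD^\mu-\calD_{q,0}$ has $l=0$ and $r=0$, and it satisfies (CN3). For this 1-derivation, $C(\sigma_1,\sigma_2)(\an\sigma_3)$ is a tensor. It is skew-symmetric in $\sigma_1,\sigma_2$ by \eqref{eq:sd}, and in $\sigma_2,\sigma_3$ by \eqref{eq:W3}. It vanishes for $\sigma_3\in\ker\an$, so it is the pull-back of a 3-form $\gamma$. Hence $\calD=\calD^\mu+\calD_{q,\gamma}$.

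\smallskip
The two claims give the first assertion, and exactness at the two middle terms. It remains to see that $\calD_{0,\gamma}$ is inner if and only if $\gamma$ is exact. The conditions $\an\mu=0$ and $\mu\an+\an^*\mu^*=0$ say that $\mu X=\an^*i_XB$ for a 2-form $B$. In this case \eqref{eq:inner} gives
$$
D^\mu_X\tau=\an^*i_X(\Lie_{\an\tau}B-di_{\an\tau}B)=\an^*i_Xi_{\an\tau}dB,
$$
that is, $\calD^\mu=\calD_{0,-dB}$.
\end{proof}

Now let $\T M=TM\oplus T^*M$, with pairing $\beta(X)+\alpha(Y)$ and $H$-twisted bracket
$$
\Cour{(X,\alpha),(Y,\beta)}=([X,Y],\Lie_X\beta-i_Yd\alpha+i_Yi_XH),\qquad dH=0 .
$$

\begin{cor}\label{cor:exact}
For every $H$, Courant 1-derivations on $\T M$ are in bijection with triples $(r,g,\gamma)$, where $r$ is any (1,1)-tensor field, $g$ is any symmetric 2-tensor and $\gamma$ is any closed 3-form. The bijection is
$$
(r,g,\gamma)\mapsto\calD^{(r,\frac12g^\flat)}+\calD_{0,\gamma},
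$$
and this 1-derivation has $l(Y,\beta)=(rY,r^*\beta+g^\flat Y)$.
\end{cor}

\begin{proof}
Here $\g=0$. Any $\mu$ is $(r,\frac12g^\flat)+\an^*B^\flat$ for a 2-form $B$, and $B$ can be absorbed into $\gamma$. The map $l$ determines $r$ and $g$, and then $\calD$ determines $\gamma$.
\end{proof}

The examples of \cite[\S4.1]{CN} require $g$ to be nondegenerate and $H$ to be compatible with $r$. The role of closed 3-forms for $g=0$ is noted in a footnote to \cite[Prop.~4.8]{CN}. By Theorem~\ref{thm:square}, a 1-derivation in Theorem~\ref{thm:trans} is Nijenhuis exactly when its square is again on the list.

\section{Holomorphic Courant algebroids}\label{sec:hol}

We first recall \cite[Thm.~5.3]{CN}. If $\calD$ is a Dolbeault Courant 1-derivation on $E$, then the bracket restricts to holomorphic sections. With the anchor $\frac12(\an-\ii r\an)$ and the pairing $\la\cdot,\cdot\ra-\ii\la\cdot,l\cdot\ra$, it makes $E$ a holomorphic Courant algebroid. Every holomorphic Courant algebroid arises uniquely in this way.

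We now weaken, in turn, each of the two conditions that define Dolbeault 1-derivations.

\subsection{Automatic integrability}

We use Aronszajn's unique continuation theorem \cite{Aro} in the following form. Let $L$ be a real, scalar, second-order elliptic operator with smooth coefficients on a connected open subset of $\R^d$. Let $s$ be a smooth vector-valued function such that, locally, $|Ls|\le c(|s|+|ds|)$. If $s$ vanishes on a nonempty open set, then $s=0$.

\begin{thm}\label{thm:auto}
Let $\calD$ be an almost complex Courant 1-derivation on a Courant algebroid $E$ over a connected manifold. Then \eqref{eq:basic} holds. If the anchor has corank at most 2 at one point, then $\calD$ is Dolbeault, and so $E$ is a holomorphic Courant algebroid.
\end{thm}

\begin{proof}
The square $\calD^2=(0,-\id,-\id)$ is a Courant 1-derivation, so Theorem~\ref{thm:square} gives \eqref{eq:basic}. Regard $(E,l)$ and $(TM,r)$ as complex vector bundles. By (CN1), $\an$ is complex linear. Let $\dim M=2n>0$, and let $U$ be the set where $\an$ has real corank at most 2. It is the set where $s=\wedge^{n-1}_\C\an$ is nonzero.

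\smallskip
\noindent\emph{Claim 1. $\N_r$ and $\F$ vanish on $U$.}

\smallskip
At $x\in U$ we have $T_xM=\an(E_x)+\mathrm{span}(X,rX)$ for some $X$. By \eqref{eq:basic}, it is enough to evaluate on the pair $(X,rX)$. Since $[X,rX]_r=-r[X,rX]$, we get $\N_r(X,rX)=0$. Since $D_{rY}=-lD_Y$ and $[D_X,l]=0$, we also get
$$
\F(X,rX)=-[D_X,lD_X]-lD_{[X,rX]}-D_{r[X,rX]}=0 .
$$

\smallskip
\noindent\emph{Claim 2. If $U$ is nonempty, then it is dense.}

\smallskip
Put $D^r_XY=(\Lie_Yr)X$ and $D'_X=\frac12(D^r_X-rD^r_Xr)$. Then $(D',r,r)$ is a 1-derivation on $TM$, and $D'_X$ commutes with $r$. From $D_X=-lD_Xl$, (CN1) and (CN2) we obtain $\an D_X=D'_X\an$.

By \eqref{eq:leib}, in local complex frames each of $D_X$ and $D'_X$ is the sum of $\ii(X+\ii rX)$ and a complex matrix. So the matrix $m$ of $\an$ satisfies an equation $(X+\ii rX)m=mB_X-B'_Xm$. Taking minors, the components of $s$ satisfy a linear system
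$$
(X+\ii rX)s=B''_Xs
$$
with smooth coefficients. Let $X_1,\dots,X_n$ be a local complex frame of $TM$. Apply $X_j-\ii rX_j$ to the equation for $X_j$, and sum over $j$. Since
$$
(X-\ii rX)(X+\ii rX)=X^2+(rX)^2+\ii[X,rX],
$$
we obtain $|Ls|\le c(|s|+|ds|)$ for the elliptic operator $L=\sum_j\big(X_j^2+(rX_j)^2\big)$. By unique continuation, the interior of the zero set of $s$ is closed. As $M$ is connected and $s\ne0$, this interior is empty.

\smallskip
By continuity, $\N_r=0$ and $\F=0$ on $M$, so \eqref{eq:nij} holds.
\end{proof}

The corank is even, because $\an$ is complex linear. The next example shows that the theorem fails for every larger value.

\begin{ex}
Let $m\ge2$, and let $E=\C^m\times\C^2\to\C^m$ have zero anchor, zero bracket and pairing $\mathrm{Re}(w_1w_2'+w_2w_1')$. Let $l$ and $r$ be multiplication by $\ii$, and set
$$
D_X=\ii\big(\bar\partial+\mathrm{diag}(\alpha,-\alpha)\big)_{X+\ii rX},\qquad\alpha=\bar z_1\,d\bar z_2 .
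$$
This 1-derivation is self-dual and almost complex. It is Courant because $Q=0$. It is not Dolbeault because $\bar\partial\alpha\ne0$. Taking the product with the standard holomorphic Courant algebroid $\T\C^k$ gives a counterexample whose anchor has constant rank $2k$ and corank $2m$, for any $k\ge0$.
\hfill$\diamond$
\end{ex}

\begin{ex}[Pluriclosed forms]
Let $\calD$ be an almost complex Courant 1-derivation on the $H$-twisted $\T M$, with data $r,g$ as in Corollary~\ref{cor:exact}. By Theorem~\ref{thm:auto}, $r$ is integrable. The equation $l^2=-\id$ says that $B=\frac12g(r\cdot,\cdot)$ is a real (1,1)-form. Conjugation by $(Y,\beta)\mapsto(Y,\beta+i_YB)$ replaces $g$ by $0$ and $H$ by $H'=H-dB$. By \eqref{eq:inner}, the conjugated 1-derivation is the standard Dolbeault 1-derivation of $\T M$ plus the term $(Y,\beta)\mapsto(0,\Psi(X,Y,\cdot))$, where
$$
\Psi(X,Y,Z)=\gamma(X,Y,Z)-H'(rX,Y,Z),\qquad d\gamma=0 .
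$$
It is almost complex if and only if $\Psi(rX,Y,Z)+\Psi(X,Y,rZ)=0$. This says that $\gamma$ and $\ii H'$ have the same components of types $(3,0)$ and $(2,1)$.

Hence holomorphic Courant structures with underlying real Courant algebroid $(\T M,H)$ correspond to pairs $(r,B)$, made of a complex structure and a real (1,1)-form, such that
$$
d\big((H-dB)^{3,0}+(H-dB)^{2,1}\big)=0 .
$$
For $H=0$ the condition is $\partial\bar\partial B=0$. So the K\"ahler metrics of \cite[Prop.~4.6]{CN} are replaced by all pluriclosed forms. This agrees with the known description of exact holomorphic Courant algebroids \cite{Gua,GS}.
\hfill$\diamond$
\end{ex}

\subsection{Courant-Nijenhuis algebroids without real eigenvalues}

\begin{lem}\label{lem:dolb}
A self-dual 1-derivation is Dolbeault if and only if $N^2=-\id$.
\end{lem}

\begin{proof}
Either condition implies that $\omega_{N^2}$ is closed, that is, that $\calD$ is Nijenhuis (Proposition~\ref{prop:nij}). In that case $N^2$ is the tensor of $\calD^2$, and we apply Proposition~\ref{prop:lift}.
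\end{proof}

\begin{thm}\label{thm:spectral}
Let $(E,\calD)$ be a Courant-Nijenhuis algebroid.
\begin{itemize}
\item[(a)] Suppose that $l$ and $r$ have no real eigenvalues. Let $\psi$ be equal to $\ii$ on the upper half-plane and to $-\ii$ on the lower one. Then $\psi(\calD)$ is a Dolbeault Courant 1-derivation, so $E$ is canonically a holomorphic Courant algebroid. If $\calD$ is Dolbeault, then $\psi(\calD)=\calD$.
\item[(b)] In general, near any $x\in M$, $(E,\calD)$ is the product of a Courant-Nijenhuis algebroid as in \textup{(a)} and one whose spectrum at $x$ is real.
\end{itemize}
\end{thm}

\begin{proof}
(a) Since $\psi(N)^2=-\id$, the first statement follows from Proposition~\ref{prop:calc} and Lemma~\ref{lem:dolb}. If $N^2=-\id$, then $\psi(N)=N$.

(b) Let $\psi$ be 1 near the non-real part of the spectrum at $x$, and 0 near its real part. After shrinking $M$, Proposition~\ref{prop:calc} shows that $e=\psi(N)$ is a compatible, $Q$-invariant Nijenhuis projection. Its image and kernel are therefore involutive. On an N-manifold, an involutive distribution is locally spanned by coordinate vector fields \cite{BCM}. First integrals of the two distributions together form a chart, in which $\M=\M'\times\M''$ and $e$ is the projection onto $T\M'$.

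By Proposition~\ref{prop:calc}, the forms $\omega_e$ and $\omega_{eN}$ are closed. They are annihilated by $T\M''$, so they are pulled back from $\M'$. Likewise $\omega_{1-e}$ and $\omega_{(1-e)N}$ come from $\M''$. Since $\Lie_Qe=0$, the vector field $Q$ preserves both distributions, so it is a sum of vector fields on the two factors. Thus $(\M,\omega,Q,N)$ is a product, and Theorem~\ref{thm:graded} applies to each factor. The spectra are as stated by the choice of $\psi$.
\end{proof}

\section{Lagrangian splittings and doubles}\label{sec:double}

In \cite[Thm.~6.1]{CN}, the Courant equations for two sections in different summands of an invariant lagrangian splitting are checked by direct computation. These mixed equations are in fact redundant for every decomposition of $E$.

\begin{thm}\label{thm:split}
Let $E=A\oplus B$ be any decomposition of a Courant algebroid into subbundles, and let $\calD$ be any self-dual 1-derivation on $E$. Then $\calD$ is a Courant 1-derivation if and only if \textup{(CN1)--(CN4)} hold for $\sigma,\tau\in\Gamma(A)$ and for $\sigma,\tau\in\Gamma(B)$.
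\end{thm}

\begin{proof}
Assume the equations on each summand. Then (CN1) and (CN2) hold on $E$, by additivity. Let $\sigma_1,\sigma_2,\sigma_3$ each be a section of $A$ or of $B$. Two of them lie in the same summand.

If these are $\sigma_1,\sigma_2$, then $W_3(\sigma_1,\sigma_2,\sigma_3)=0$ by hypothesis. If they are $\sigma_1,\sigma_3$, the same follows from the symmetry in Lemma~\ref{lem:sym}(i). If they are $\sigma_2,\sigma_3$, then
$$
W_3(\sigma_1,\sigma_2,\sigma_3)=-W_3(\sigma_2,\sigma_3,\sigma_1)-W_3(\sigma_3,\sigma_1,\sigma_2)=0
$$
by the first two cases. So (CN3) holds on $E$. By Lemma~\ref{lem:sym}(ii), $W_4$ is then skew-symmetric. We may move the two sections in the same summand to the first two positions, and so $W_4=0$.
\end{proof}

Now let $E=A\oplus A^*$ be a lagrangian splitting, so that $E$ is the double of a proto bialgebroid \cite{Roy2}. Write $\rho,\rho_*$ for its anchors, $d_*$ for the differential of $A^*$, and $\varphi\in\Gamma(\wedge^3A^*)$, $\chi\in\Gamma(\wedge^3A)$ for its 3-sections. For $a,b\in\Gamma(A)$ and $\beta\in\Gamma(A^*)$,
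\begin{equation}\label{eq:double}
\Cour{a,b}=[a,b]+\varphi(a,b),\qquad\Cour{a,\beta}=-i_\beta d_*a+\Lie_a\beta,
\end{equation}
where $\varphi(a,b)=i_bi_a\varphi$. A general self-dual 1-derivation $(\D,\ell,r)$ on $E$ has the block form
$$
\ell=\begin{pmatrix}l&t\\ s&l^*\end{pmatrix},\qquad \D=\begin{pmatrix}D&T\\ \Sigma&D^*\end{pmatrix}.
$$
Here $(D,l,r)$ is a 1-derivation on $A$, with dual $(D^*,l^*,r)$. The map $s:A\to A^*$ is symmetric, and $c(a,b)=\la\Sigma_{(\cdot)}a,b\ra$ is tensorial in $b$ with $c(a,b)+c(b,a)=d\la sa,b\ra$. The pair $(t,T)$ satisfies the same conditions on $A^*$.

\begin{cor}\label{cor:double}
The triple $(\D,\ell,r)$ is a Courant 1-derivation if and only if, for all $a,b\in\Gamma(A)$,
\begin{align*}
\rho la-r\rho a&=-\rho_*sa,\\
\rho D_Xa-(\Lie_{\rho a}r)X&=-\rho_*\Sigma_Xa,\\
l[a,b]-[a,lb]+D_{\rho b}a&=-t\,\varphi(a,b)-i_{sb}d_*a-\rho_*^*c(a,b),\\
l^*\varphi(a,b)-\varphi(a,lb)&=\Lie_a(sb)-s[a,b]-\Sigma_{\rho b}a-\rho^*c(a,b),
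\end{align*}
\begin{multline*}
D_X[a,b]-[D_Xa,b]-[a,D_Xb]-D_{[\rho b,X]}a+D_{[\rho a,X]}b\\
=-T_X(\varphi(a,b))-i_{\Sigma_Xb}d_*a+i_{\Sigma_Xa}d_*b-\rho_*^*i_Xdc(a,b),
\end{multline*}
\begin{multline*}
D_X^*(\varphi(a,b))-\varphi(D_Xa,b)-\varphi(a,D_Xb)\\
=\Lie_a\Sigma_Xb-\Lie_b\Sigma_Xa-\Sigma_X[a,b]+\Sigma_{[\rho b,X]}a-\Sigma_{[\rho a,X]}b-\rho^*i_Xdc(a,b),
\end{multline*}
and the six equations obtained by exchanging the roles of $A$ and $A^*$ hold as well.
\end{cor}

\begin{proof}
By \eqref{eq:double}, the first two equations are (CN1) and (CN2) on $\Gamma(A)$. The next two are the components of (CN3) in $A$ and $A^*$, and the last two are those of (CN4). Now apply Theorem~\ref{thm:split}.
\end{proof}

The splitting is invariant exactly when $s,\Sigma,t,T$ vanish. All right-hand sides are then zero, and we recover the equations of \cite[Thm.~6.1]{CN}.

\begin{ex}
Let $g$ be a riemannian metric, and consider the triple $(0,g,0)$ in Corollary~\ref{cor:exact}. Here $r=0$, and both $\ell$ and $\D_X$ take values in $T^*M$ and vanish on it. So \eqref{eq:nij} holds, and we have a Courant-Nijenhuis algebroid. If $L$ is an invariant lagrangian subbundle and $\sigma=(Y,\beta)\in L$, then $g(Y,Y)=\la\ell\sigma,\sigma\ra=0$. Hence $L=T^*M$, and there is no invariant lagrangian splitting over any open set.
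\hfill$\diamond$
\end{ex}

\begin{rmk}
For invariant splittings, \cite[Thm.~6.1]{CN} adds that $(\D,\ell,r)$ is Nijenhuis if and only if $(D,l,r)$ is. This part does not extend. On the untwisted $\T\R^3$, take $r=\mathrm{diag}(1,0,0)$, $g=0$ and $\gamma=dx\wedge dy\wedge dz$. The block on $A=T\R^3$ is the tangent lift of $r$, which is Nijenhuis. But $\gamma(X,rY,Z)\ne\gamma(X,Y,rZ)$ in general, so $[\D_X,\ell]\ne0$. For general splittings the Nijenhuis condition involves the off-diagonal blocks, and it can be tested with Theorem~\ref{thm:square}.
\hfill$\diamond$
\end{rmk}

Combining Corollary~\ref{cor:double} with Theorem~\ref{thm:auto} gives an integrability criterion for bialgebroids.

\begin{cor}
Let $(A,A^*)$ be a Lie bialgebroid over a connected manifold, and suppose that $\rho(A)+\rho_*(A^*)$ has codimension at most 2 at one point. Let $\calD$ be a 1-derivation on $A$ such that $\calD$ and its dual are almost complex and compatible with the respective Lie algebroid structures \cite[\S2.4]{CN}. Then $\calD$ is Dolbeault, so $(A,A^*,\calD)$ is a Lie-Nijenhuis bialgebroid.
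\end{cor}

\end{document}
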